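\documentclass[reprint,amsmath,amssymb,aps,nofootinbib]{revtex4-2}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title{Two-fold integral representations for all planar three-loop amplitudes\\ in $\mathcal N=4$ super-Yang-Mills theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the general planar dual-conformally invariant three-loop integrals in four dimensions, the ladders and wheels with arbitrary numerators, are two-fold integrals over one-loop polygons, and hence over multiple polylogarithms. After integrand reduction, two wheel topologies need a Feynman-type $\ii\epsilon$ prescription, and all others converge as they stand. In particular, the scalar wheel, which has been associated with a Calabi-Yau threefold, is the integral of a single octagon against the holomorphic two-form of a K3 surface. Ladders and wheels span the three-loop integrands of planar $\mathcal N=4$ super-Yang-Mills theory. The known one-fold representation of its two-loop amplitudes therefore extends to three loops at the cost of one more integration, for every multiplicity and helicity.
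\end{abstract}

\maketitle

\section{Introduction}

One-loop amplitudes in planar $\mathcal N=4$ super-Yang-Mills (SYM) theory are multiple polylogarithms (MPLs). At two loops, elliptic curves appear. Spiering, Wilhelm and Zhang~\cite{SWZ} showed that a single non-polylogarithmic integration nevertheless suffices. Building on the differential equations of refs.~\cite{PSV,NPSV}, they wrote the general pentabox and double pentagon, and with them all planar two-loop amplitudes, as one-fold integrals over one-loop hexagons.

At three loops, the integrands are known for all multiplicities and helicities~\cite{BHT}. They are sums of two kinds of terms,
\begin{equation}\label{eq:amp}
\mathcal A^{(3)}=\sum_{\text{ladders}} f_{\cL}\,\cL+\sum_{\text{wheels}} f_{\cW}\,\cW\,,
\end{equation}
with on-shell functions $f$ as coefficients. Much less is known about the integrals. The simplest ladder, the scalar triple box, involves a K3 surface~\cite{Traintracks,VerguVolk} and is a two-fold integral over an octagon~\cite{NPSV,CHT}. The scalar wheel seemed to be harder. Its rigidity, the number of non-polylogarithmic integrations, was given as three in ref.~\cite{Bestiary}, and residues of a six-fold representation led to a Calabi-Yau threefold~\cite{Embedding}. Bourjaily and Kalyanapuram later noticed that its maximal cut supports one further residue~\cite{Stratification}. A residue does not, however, bound the number of integrations in the integral itself. Degenerate wheels have been computed~\cite{Embedding,HLY}, but to our knowledge no two-fold representation is known for the generic wheel, with or without numerators.

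In this letter, we prove that \emph{two integrations suffice for every ladder and every wheel}. More precisely, for generic kinematics and massless or massive external propagators, each of them is a finite sum of terms
\begin{equation}\label{eq:main}
\int_0^\infty\! dt_1\,dt_2\;G(t_1,t_2)\,,
\end{equation}
where $G$ is a combination of MPLs with algebraic arguments and coefficients. For all ladders (Sec.~\ref{sec:ladder}) and all wheels containing a box (Sec.~\ref{sec:box}), we give one absolutely convergent integral in closed form. For the remaining wheels (Sec.~\ref{sec:general}), $G$ is produced by a finite algorithm and depends on a regulator $\epsilon$. Every term converges absolutely for $\epsilon>0$, and the wheel is the limit $\epsilon\to0^+$ of their sum. In Sec.~\ref{sec:geometry}, we identify the surface on which the scalar wheel is integrated.

\section{Integral representations}

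We first fix the notation and recall what we need about one-loop polygons. We then treat the three-loop integrals in order of increasing difficulty. The longer derivations are given in the appendices.

\subsection{Review: Embedding space and polygons}

Equip $V=\R^6$ with the product $(X,Y)=X^+Y^-+X^-Y^+-2\,x\cdot y$. Loop points are $Y_a=[1:y_a^2:y_a]$ with $a=1,2,3$ and measure $D^4Y=d^4y/\pi^2$. External dual points are $X_i=[1:x_i^2+m_i^2:x_i]$ with $m_i\geq0$, so that
\begin{equation}
\begin{aligned}
(X_i,Y_a)&=(x_i-y_a)^2+m_i^2\,,\\
X_{ij}:=(X_i,X_j)&=x_{ij}^2+m_i^2+m_j^2\,.
\end{aligned}
\end{equation}
We work in the Euclidean region $x_{ij}^2\geq0$ and assume $X_{ij}>0$ for $i\neq j$.

Let $S=S_1\sqcup S_2\sqcup S_3$ label the external propagators of the three loops, and put $s_a=|S_a|$ and $Y_{ab}=(Y_a,Y_b)$. The wheel and the ladder are
\begin{align}
\cW_S[p]&=\int\frac{D^4Y_1D^4Y_2D^4Y_3\;p(Y)}{Y_{12}Y_{13}Y_{23}\prod_a\prod_{i\in S_a}(X_i,Y_a)}\,,\\
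\cL_S[p]&=\int\frac{D^4Y_1D^4Y_2D^4Y_3\;p(Y)}{Y_{13}Y_{23}\prod_a\prod_{i\in S_a}(X_i,Y_a)}\,.
\end{align}
The numerator $p$ is any polynomial of degree $s_a-\Delta_a$ in $Y_a$, where $\Delta=(2,2,2)$ for the wheel and $\Delta=(3,3,2)$ for the ladder. Both integrals converge absolutely by power counting. Every dual-conformally invariant three-loop integrand with simple propagator poles is of this form.

For a quadratic form $q(\alpha)=\frac12\alpha^TQ\alpha$ in $n$ variables and a polynomial $\varpi$, we call
\begin{equation}
\cP[q;\varpi]:=2\int_{\R_+^n}d^n\alpha\;\varpi(\alpha)\,e^{-q(\alpha)}
\end{equation}
a polygon. The scalar polygon $\cP[q]:=\cP[q;1]$ is the one-loop $n$-gon in $n$ dimensions. If $n$ is even and $Q$ is the Gram matrix of a hyperbolic simplex, then $\sqrt{\det Q}\,\cP[q]$ is an explicit combination of MPLs of weight $n/2$ with algebraic arguments~\cite{Rudenko,RSVV}. Other matrices $Q$ are reached by analytic continuation and by limits, and finite limits of such expressions along algebraic paths are again combinations of MPLs, cf.\ ref.~\cite{Panzer}.

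Numerators are removed by integration by parts, cf.\ ref.~\cite{AHY}:
\begin{multline}\label{eq:ibp}
\cP[q;\alpha_j\varpi]=\sum_i(Q^{-1})_{ji}\Big(\cP[q;\partial_i\varpi]\\
+\cP\big[q|_{\alpha_i=0};\varpi|_{\alpha_i=0}\big]\Big)\,.
\end{multline}
This recursion preserves the parity of $n-\deg\varpi$, which is even for every monomial below. It thus ends on scalar polygons with an even number of sides. If it meets a singular matrix or a divergent term, one applies it to a nearby $Q$ and takes the limit. It therefore suffices to express the three-loop integrals through polygons.

\subsection{Ladders}\label{sec:ladder}

For $t=(t_1,t_2,t_3)$, define
\begin{equation}
\begin{gathered}
K_{ab}=1+\delta_{ab}t_a\,,\qquad W_a=\sum_{i\in S_a}\alpha_iX_i\,,\\
q_t=\tfrac12\sum_{a,b}K_{ab}\,(W_a,W_b)\,.
\end{gathered}
\end{equation}
Thus $q_t$ is the usual one-loop form, with $X_{ij}$ rescaled by $1+t_a$ whenever $i,j\in S_a$. To include numerators, let $(N,Z_a):=-N\cdot\partial/\partial W_a$ for any vector $N$, and set
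\begin{equation}\label{eq:Pt}
p(Z)\,e^{-q_t}=:\varpi_p\,e^{-q_t}\,,\qquad \cP_t[p]:=\cP[q_t;\varpi_p]\,.
\end{equation}
The derivatives are taken before $W_a$ is expressed through the $\alpha_i$. Explicitly, each factor $(N,Z_a)$ is either replaced by $\sum_bK_{ab}(N,W_b)$ or paired with a factor $(N',Z_b)$ to give $-K_{ab}(N,N')$.

In App.~\ref{app:param}, we derive
\begin{align}
\cL_S[p]&=\int_0^\infty\! dt_1\,dt_2\;\cP_{(t_1,t_2,0)}[p]\,,\label{eq:ladder}\\
\cW_S[p]&=\int_0^\infty\frac{dt_1\,dt_2\,dt_3}{\kappa}\;\cP_t[p]\,,\label{eq:wheel3}
\end{align}
where
\begin{equation}
\kappa:=\det K=t_1t_2+\sigma t_3\,,\qquad \sigma:=t_1+t_2+t_1t_2\,.
\end{equation}
Both converge absolutely, jointly in $t$ and $\alpha$ (App.~\ref{app:conv}). Equation \eqref{eq:ladder} is already of the form \eqref{eq:main}. It extends the triple-box formula of refs.~\cite{NPSV,CHT} to arbitrary numerators. It remains to remove one integration from eq.~\eqref{eq:wheel3}.

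\subsection{Wheels with a box}\label{sec:box}

The main tool is an elementary identity. For positive $\ell_1,\ell_2,u,v,\sigma$,
\begin{equation}\label{eq:key}
\int_0^\infty\!\frac{dt\;e^{-t\ell_1\ell_2}}{uv+\sigma t}
=\int_0^\infty\! d\beta_1d\beta_2\;e^{-u\beta_1\ell_1-v\beta_2\ell_2-\sigma\beta_1\beta_2}\,.
\end{equation}
To prove it, integrate over $\beta_2$ and substitute $\beta_1=t\ell_2/u$. If $\ell_1$ and $\ell_2$ are linear in $\alpha$, the exponent on the right is quadratic in $(\alpha,\beta)$. Hence, \emph{integrating a polygon along a rank-two deformation against a simple pole gives a polygon with two more sides}.

Suppose that one loop is a box, say $s_3=2$. Then $p$ does not depend on $Y_3$, so $\varpi_p$ does not depend on $t_3$. The variable $t_3$ enters the polygon only through the term $\frac12t_3(W_3,W_3)$ in $q_t$. This binary form factorises,
\begin{equation}
\tfrac12(W_3,W_3)=\ell_1(\alpha)\,\ell_2(\alpha)\,,
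\end{equation}
into linear forms with non-negative coefficients, because $X_{ij}^2\geq X_{ii}X_{jj}$. Applying eq.~\eqref{eq:key} with $(u,v)=(t_1,t_2)$ to eq.~\eqref{eq:wheel3} gives
\begin{equation}\label{eq:wheel2}
\begin{gathered}
\cW_S[p]=\int_0^\infty\! dt_1\,dt_2\;\cP[\hat q;\varpi_p]\,,\\
\hat q=q_{(t_1,t_2,0)}+t_1\beta_1\ell_1+t_2\beta_2\ell_2+\sigma\beta_1\beta_2\,.
\end{gathered}
\end{equation}
Since eq.~\eqref{eq:key} is an identity between positive integrals, absolute convergence is preserved.

For the massless scalar wheel, with $S_a=\{2a-1,2a\}$ and $p=1$, the integrand is the single scalar octagon with
\begin{multline}\label{eq:oct}
\hat q=\sum_{i<j}X_{ij}\alpha_i\alpha_j+t_1X_{12}\alpha_1\alpha_2+t_2X_{34}\alpha_3\alpha_4\\
+t_1X_{56}\,\beta_1\alpha_5+t_2\,\beta_2\alpha_6+\sigma\beta_1\beta_2\,.
\end{multline}
The scalar wheel is therefore a two-fold integral over MPLs of weight four, and its rigidity is at most two.

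\subsection{General wheels}\label{sec:general}

We now assume generic kinematics and allow complex vectors in numerators. Let $U_a$ be the span of the $X_i$ with $i\in S_a$, and let $V_a=U_a^\perp$, so that $V=U_a\oplus V_a$. A \emph{contact term} is a numerator containing a factor $(X_i,Y_a)$ with $i\in S_a$, which cancels a propagator. Modulo contact terms, $p$ depends only on the components of $Y_a$ along $V_a$.

Standard integrand reduction, cf.\ ref.~\cite{BHT}, leaves few cases. For $s_a\geq6$ there are no such components. For $s_a=5$ there is one, and its square is a contact term because $(Y_a,Y_a)=0$. We may thus assume $s_a\leq4$, for ladders as well. For $s_a=4$, take a null basis $e_a^\pm$ of $V_a$ with $(e_a^+,e_a^-)=1$, and put $z_a^\pm=(e_a^\mp,Y_a)$. The product $z_a^+z_a^-$ is a contact term. If $s_1=s_2=4$, then for $\mu,\nu=\pm$ and modulo contact terms,
\begin{equation}
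(e_1^\mu,e_2^\nu)\,(z_1^\mu z_2^\nu)^2\equiv z_1^\mu z_2^\nu\,Y_{12}\,,
\end{equation}
and the right-hand side gives a ladder. The only wheels without a box that remain have $(s_1,s_2,s_3)=(3,3,3)$ or $(4,3,3)$.

In App.~\ref{app:433}, we reduce the $(4,3,3)$ wheel further. The result consists of integrals of the form \eqref{eq:ladder}, possibly with an extra rational factor in the integrand, and of integrals with \emph{nine} external propagators,
\begin{equation}\label{eq:J}
J=\int_0^\infty\frac{d^3t}{\kappa}\,\gamma(t)\,\cP_t[p]\,,\qquad |S|=9\,.
\end{equation}
Up to relabelling the loops, either $\gamma=1$ and $\Delta=(2,2,2)$, or $\gamma=t_1/\sigma$ and $\Delta=(2,1,3)$. The $(3,3,3)$ wheel is itself of this form.

The idea is now simple. A polygon on nine points reduces to scalar polygons on at most eight. Each of those has at most two points in one of the three loops, so eq.~\eqref{eq:key} applies in that direction.

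The reduction produces inverse Gram determinants, which can vanish for positive $t$. To control them, put $\tau_a=1+t_a$ and replace $q_t$, leaving $\varpi_p$ unchanged, by
\begin{equation}
q_t^\epsilon=q_t+\tfrac12(1-\ii)\,\epsilon\sum_a\tau_a\sum_{j\in S_a}\alpha_j^2\,.
\end{equation}
Call the resulting integral $J_\epsilon$. Since $|e^{-q^\epsilon_t}|\leq e^{-q_t}$ and $J$ converges absolutely (App.~\ref{app:conv}), we have $J=\lim_{\epsilon\to0^+}J_\epsilon$.

For fixed $\epsilon>0$, the recursion \eqref{eq:ibp} gives
\begin{equation}\label{eq:rT}
J_\epsilon=\sum_{\substack{T\subset S\\ |T|\ \text{even}}}\int_0^\infty\! d^3t\;r_T(t)\,\cP\big[q_t^\epsilon|_T\big]
\end{equation}
with rational functions $r_T$. With $T_a=T\cap S_a$, we claim that
\begin{equation}\label{eq:rbound}
|r_T|\leq\frac{C_\epsilon}{\kappa}\prod_a\tau_a^{|T_a|/2-1},\quad
\big|\cP[q_t^\epsilon|_T]\big|\leq C_\epsilon\prod_a\tau_a^{-|T_a|/2}.
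\end{equation}
To see this, rescale $\alpha_j\to\alpha_j/\sqrt{\tau_a}$ for $j\in S_a$, which commutes with the recursion. This produces the factor $\gamma\prod_a\tau_a^{-\Delta_a/2}$, which is at most $(\tau_1\tau_2\tau_3)^{-1}$ because $t_1/\sigma\leq1/\tau_2$. The rescaled numerator has bounded coefficients. The rescaled matrix has imaginary part $-\epsilon\mathbf 1$, so all its principal submatrices have inverses of norm at most $1/\epsilon$. The rescaled scalar polygons are bounded, since $\operatorname{Re}q\geq\epsilon|\alpha|^2/2$ on the orthant. Undoing the rescaling gives eq.~\eqref{eq:rbound}.

Because $\kappa\geq(t_1t_2t_3)^{2/3}$, each term of eq.~\eqref{eq:rT} converges absolutely. We may therefore choose the order of integration separately for each $T$. As $|T|\leq8$, we can relabel the loops such that $|T_3|\leq2$. Fix $t_1,t_2>0$. By eq.~\eqref{eq:rbound}, $r_T$ has no pole at $t_3\geq0$ and vanishes at $t_3=\infty$, so
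\begin{equation}
r_T=\sum_{j,n\geq1}\frac{r_{jn}}{(t_3+c_j)^n}\,,\qquad c_j\notin(-\infty,0]\,,
\end{equation}
where $r_{jn}$ and $c_j$ are algebraic in $t_1,t_2$.

If $T_3$ is empty, the polygon does not depend on $t_3$, and the integral of $r_T$ gives logarithms and algebraic terms. Otherwise $q_t^\epsilon|_T=q_0+t_3w$, where $w$ is a quadratic form in at most two variables and hence a product $\ell_1\ell_2$ over $\mathbb C$. Each partial fraction then converges by itself, and eq.~\eqref{eq:key} gives
\begin{multline}\label{eq:pole}
\int_0^\infty\frac{dt_3}{t_3+c}\,\cP[q_0+t_3\ell_1\ell_2]\\
=\cP[q_0+c\beta_1\ell_1+\beta_2\ell_2+\beta_1\beta_2]\,.
\end{multline}
This holds literally when all coefficients are positive. The left-hand side is holomorphic in $(q_0,w,c)$ as long as $\operatorname{Re}q_0$ and $\operatorname{Re}w$ are positive on their orthants and $c\notin(-\infty,0]$. That domain is connected and contains our values, so the left-hand side provides the analytic continuation of the polygon on the right. Higher poles follow by differentiating in $c$.

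In all cases, the $t_3$ integral is a combination of MPLs of weight at most five. This completes the proof of the representation \eqref{eq:main}.

\section{Geometry}\label{sec:geometry}

In this section, we study the square root that normalises the octagon \eqref{eq:oct}. Let $Q(t)$ and $\hat Q$ be the matrices of $q_t$ and $\hat q$. Let $\Pi_a$ be the orthogonal projector onto the four-dimensional space $V_a$. Taking the Schur complement of the $\beta$ block gives
\begin{equation}
\det\hat Q=-\sigma^2\det Q(t_1,t_2,-t_1t_2/\sigma)\,,
\end{equation}
so $Q$ is evaluated on the surface $\kappa=0$. The matrix $Q(t)$ is the Gram matrix of the $X_i$ plus three $2\times2$ blocks. With $\lambda_a=-1/t_a$, Sylvester's determinant identity yields
\begin{multline}
\det Q(t)=-(t_1t_2t_3X_{12}X_{34}X_{56})^2\\
\times\det\Big(\mathbf 1-\sum_a\lambda_a(\mathbf 1-\Pi_a)\Big)\,.
\end{multline}
The condition $\kappa=0$ reads $\lambda_1+\lambda_2+\lambda_3=1$. In terms of the pure weight-four function $\widehat\cP=\sqrt{\det\hat Q}\,\cP[\hat q]$, eq.~\eqref{eq:wheel2} becomes
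\begin{equation}\label{eq:K3}
\begin{gathered}
X_{12}X_{34}X_{56}\,\cW=\int_{-\infty}^0\frac{d\lambda_1\,d\lambda_2}{y}\;\widehat\cP\,,\\
y^2=F(\lambda):=\det\big(\lambda_1\Pi_1+\lambda_2\Pi_2+\lambda_3\Pi_3\big)\,,
\end{gathered}
\end{equation}
with $\lambda_3=1-\lambda_1-\lambda_2$. This is the counterpart for the wheel of the elliptic double-box formula $\int dx\,\widehat{\text{Hex}}/y$~\cite{NPSV,SWZ}.

The polynomial $F$ is a homogeneous sextic. If the curve $F=0$ has only simple singularities, then $y^2=F$ resolves to a K3 surface with holomorphic two-form $d\lambda_1d\lambda_2/y$~\cite{BHPV}. This condition is Zariski open, and the real triples $(U_1,U_2,U_3)$ are Zariski dense among the complex ones. One complex example therefore establishes it for generic kinematics.

Take $V=\mathbb C^3\oplus\mathbb C^3$, and let $U_a$ be spanned by one unit vector from each summand. Let the three vectors have pairwise products $g$ in the first summand and $g'$ in the second. Then $F$ is proportional to $C_xC_{x'}$, where
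\begin{equation}
C_x=\Big(\sum_a\lambda_a\Big)\Big(\sum_{a<b}\lambda_a\lambda_b\Big)-x\,\lambda_1\lambda_2\lambda_3\,,
\end{equation}
$x=(1-g)(1+2g)/(1+g)$, and likewise for $x'$. This is the equal-mass sunrise cubic, which is smooth for $x\neq0,1,9$~\cite{BV}. A union of two distinct smooth plane curves has only singularities of type $A_{2k-1}$, which are simple. Hence eq.~\eqref{eq:K3} is generically an integral over a K3 surface.

Up to a constant, the two-form in eq.~\eqref{eq:K3} is the residue at $\kappa=0$ of the three-form $d^3t/(\kappa\sqrt{\det Q})$ in eq.~\eqref{eq:wheel3}. We expect this pole to correspond to the extra residue observed in ref.~\cite{Stratification}, but we do not use this.

\section{Discussion and Outlook}

We have written every ladder and wheel as a sum of two-fold integrals over MPLs. Through eq.~\eqref{eq:amp}, this carries the all-multiplicity integral representation of ref.~\cite{SWZ} from two loops to three. The amplitude is infrared divergent, and its terms can be regulated by masses on the external propagators~\cite{AHPS}. All $X_{ij}$ are then positive, even for light-like separated or repeated dual points, and eqs.~\eqref{eq:ladder} and \eqref{eq:wheel2} apply directly. The reductions in Sec.~\ref{sec:general} divide by functions of the kinematics. Where one of these vanishes, the massive integral is obtained by continuity from generic kinematics.

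Several questions remain open. The K3 surfaces suggest that two integrations are also necessary, but we have not proved a lower bound. Our polygons have up to twelve sides, so the MPLs have weight at most six. We expect weight four to suffice in general, as it does for the scalar wheel. We have not shown that the limit $\epsilon\to0^+$ can be taken term by term in eq.~\eqref{eq:rT}. Nor have we derived three-loop symbols, or tracked the branches of the MPLs as a numerical evaluation would require.

Finally, the identity \eqref{eq:cone} behind our formulas holds at every loop order. It would be interesting to find out for which higher-loop graphs eq.~\eqref{eq:key} can be applied repeatedly.

\appendix

\section{Parametric representations}\label{app:param}

In this appendix, we derive eqs.~\eqref{eq:ladder} and \eqref{eq:wheel3}. On the forward light cone $Y=\rho\,[1:y^2:y]$, use the measure $d\Omega=\rho^3d\rho\,d^4y/\pi^2$. For any number $L$ of points, parameters $u_{ab}\geq0$, and forward time-like vectors $W_a$, we claim that
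\begin{multline}\label{eq:cone}
\int\prod_ad\Omega(Y_a)\;e^{-\sum_{a<b}u_{ab}Y_{ab}-\sum_a(W_a,Y_a)}\\
=\int_{A\succ0}\prod_adA_{aa}\;E\,,
\end{multline}
where $A$ is symmetric with $A_{ab}=-u_{ab}$ for $a\neq b$, and
\begin{equation}
E=(\det A)^{-3}\exp\Big[-\tfrac12\sum_{a,b}(A^{-1})_{ab}(W_a,W_b)\Big]\,.
\end{equation}
This is a multi-vertex version of Symanzik's star formula~\cite{Symanzik}. Integrals over the diagonal of such a matrix, and their evaluation by Schur complements, are known from probability theory~\cite{STZ,LW}.

For $L=1$, both sides equal $4/(W,W)^2$. For $L>1$, apply this case to $Y_L$, which couples to $B=W_L+\sum_{a<L}u_{aL}Y_a$. This gives $\int dA_{LL}\,A_{LL}^{-3}e^{-(B,B)/2A_{LL}}$. Since $(Y_a,Y_a)=0$, what remains is $e^{-(W_L,W_L)/2A_{LL}}$ times an integral of the original form with
\begin{equation}
u'_{ab}=u_{ab}+\frac{u_{aL}u_{bL}}{A_{LL}}\,,\qquad W'_a=W_a+\frac{u_{aL}}{A_{LL}}W_L\,.
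\end{equation}
The $-u'_{ab}$ are the off-diagonal entries of the Schur complement $A'$ of $A_{LL}$ in $A$, and $dA'_{aa}=dA_{aa}$. Moreover, $A\succ0$ if and only if $A_{LL}>0$ and $A'\succ0$. The relation $\det A=A_{LL}\det A'$ and the block formula for $A^{-1}$ now complete the induction. All integrands are positive, so the order of integration is immaterial.

For the wheel, combine the external propagators of loop $a$ with the Feynman measure $[d\alpha]_a=d^{s_a}\alpha\;\delta(1-\sum_{i\in S_a}\alpha_i)$. For $f$ homogeneous of degree $s-4$,
\begin{equation}
\Gamma(s)\int\frac{D^4Y\,f(Y)}{(W,Y)^s}=\int d\Omega\;f(Y)\,e^{-(W,Y)}\,.
\end{equation}
Next, write $1/Y_{ab}=\int_0^\infty du_{ab}\,e^{-u_{ab}Y_{ab}}$, and generate $p(Y)$ by acting with $p(Z)$ on eq.~\eqref{eq:cone}. One may differentiate under the integral, because $A^{-1}$ has non-negative entries and all $(W_a,W_b)$ are positive, which dominates $E$ in a complex neighbourhood of the $W_a$. We obtain
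\begin{equation}\label{eq:Aform}
\cW_S[p]=\int\prod_a[d\alpha]_a\int_{\mathcal M}d^6A\;p(Z)E\,,
\end{equation}
where $\mathcal M=\{A\succ0,\ A_{ab}<0\text{ for }a\neq b\}$. The ladder is the same integral over the face $A_{12}=0$.

On $\mathcal M$, the cofactors of $A$ are positive. We can thus write $(A^{-1})_{ab}=\rho_a\rho_bK_{ab}(t)$ with unique $\rho_a>0$ and $t_a$. Then
\begin{equation}\label{eq:Aentries}
A_{12}=-\frac{t_3}{\rho_1\rho_2\kappa}\,,\qquad A_{33}=\frac{\sigma}{\rho_3^2\kappa}\,,
\end{equation}
and cyclically, so $\mathcal M$ corresponds exactly to $\rho,t\in\R_+^3$. Inversion of symmetric $3\times3$ matrices has Jacobian $(\det A)^4$, and
\begin{equation}
d^6(A^{-1})=2(\rho_1\rho_2\rho_3)^3\,d^3\rho\,d^3t\,.
\end{equation}
It follows that
\begin{equation}
\frac{d^6A}{(\det A)^3}=2\rho_1\rho_2\rho_3\,d^3\rho\,\frac{d^3t}{\kappa}\,.
\end{equation}
Absorbing $\rho_a$ into $W_a$ extracts $\rho_a^{s_a-2}$ from $p(Z)$, and $\rho_a^{s_a-1}d\rho_a[d\alpha]_a$ becomes $d^{s_a}\alpha$. This proves eq.~\eqref{eq:wheel3}. On the face $t_3=0$, dividing by $|dA_{12}|=dt_3/(\rho_1\rho_2\kappa)$ leaves the measure $2\rho_1^2\rho_2^2\rho_3\,d^3\rho\,dt_1dt_2$, which gives eq.~\eqref{eq:ladder}. The changes of order are justified by App.~\ref{app:conv}.

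We assumed real Euclidean $x_i$ here. The final formulas are holomorphic in $x_i$ and $m_i^2$ wherever all $\operatorname{Re}X_{ij}>0$. This domain is connected, since one may first increase all masses. The formulas are also continuous as $m_i\to0$, by the bounds below. They therefore hold in the Euclidean region of Minkowski kinematics as well.

\section{Convergence}\label{app:conv}

In this appendix, we bound $\|p\|_t:=\int d\alpha\,|\varpi_p|\,e^{-q_t}$, where $p$ has degree $s_a-\Delta_a\geq0$ in $Z_a$ and $\Delta_a\geq1$. Constants $c,C>0$ do not depend on $t$, and we fix $0<\delta<1/2$.

Rescaling $\alpha_j\to\alpha_j/\sqrt{\tau_a}$ extracts $\prod_a\tau_a^{-\Delta_a/2}$. It replaces $K$ by the matrix with $k_{aa}=1$ and $k_{ab}=(\tau_a\tau_b)^{-1/2}$. Split the orthant according to which variable is largest in each $S_a$. Call that variable $v_a$, and put $\Lambda_a=\sum_bk_{ab}v_b\geq v_a$. Since $X_{ij}\geq c$ for $i\neq j$,
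\begin{equation}
\begin{gathered}
q\geq c\sum_{a<b}k_{ab}v_av_b+c\sum_a\Lambda_a\sideset{}{'}\sum_{j\in S_a}\alpha_j\,,\\
|\varpi_p|\leq C\prod_a(1+\Lambda_a)^{s_a-\Delta_a}\,,
\end{gathered}
\end{equation}
where the prime omits $v_a$. Each of the $s_a-1$ smaller variables integrates to at most $C\eta_a$, with $\eta_a=\min(v_a,1/\Lambda_a)$. We have $(1+\Lambda_a)\eta_a\leq2$ and $\eta_a\leq\min(v_a,1/v_a)$. The rescaled integral is therefore at most
\begin{equation}
C\int d^3v\prod_a\min(v_a,1/v_a)^{\Delta_a-1}\,e^{-c\sum_{a<b}k_{ab}v_av_b}\,.
\end{equation}
If all $\Delta_a\geq2$, apply $e^{-x}\leq x^{-\delta}$ to the three exponentials. The $v$ integrals converge, and
\begin{equation}\label{eq:bound}
\|p\|_t\leq C\prod_a\tau_a^{\delta-\Delta_a/2}\,.
\end{equation}
If $\Delta=(2,1,3)$, first integrate $e^{-ck_{23}v_2v_3}$ over $v_2$, which gives $1/(ck_{23}v_3)$. Then apply $e^{-x}\leq x^{-\delta}$ to the $v_1v_3$ term and drop the $v_1v_2$ term. This gives eq.~\eqref{eq:bound} with an extra factor $1/k_{23}=\sqrt{\tau_2\tau_3}$.

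As $t_1/\sigma\leq1/\tau_2$, both cases listed below eq.~\eqref{eq:J} satisfy
\begin{equation}
\gamma\,\|p\|_t\leq C(\tau_1\tau_2\tau_3)^{\delta-1}\,,
\end{equation}
for any size of $S$. This is integrable against $d^3t/\kappa$, because $\kappa\geq(t_1t_2t_3)^{2/3}$. For the ladder, eq.~\eqref{eq:bound} gives the integrable bound $C(\tau_1\tau_2)^{\delta-3/2}$.

\section{The $(4,3,3)$ wheel}\label{app:433}

In this appendix, we reduce the $(4,3,3)$ wheel as stated in Sec.~\ref{sec:general}. Write $\langle\gamma p\rangle=\int d^3t\,\gamma\,\cP_t[p]/\kappa$. Besides $\gamma=1$, we use
\begin{equation}
\gamma_1=t_2/\sigma\,,\qquad\gamma_2=t_1/\sigma\,,
\end{equation}
with $\Delta=(1,2,3)$ and $\Delta=(2,1,3)$, respectively. By eq.~\eqref{eq:Aentries} and the change of variables in App.~\ref{app:param}, $\langle\gamma_ap\rangle$ is the integral \eqref{eq:Aform} with $-A_{a3}/A_{33}$ inserted. All these integrals converge absolutely. We need three rules.

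\textbf{Rule (i).} For $i\in S_a$, the operator $(X_i,Z_a)$ equals $-\partial/\partial\alpha_i$. A contact term thus removes $i$ from $S$ and gives an integral of the form \eqref{eq:J}.

\textbf{Rule (ii).} Direct differentiation, using $\dim V=6$, gives
\begin{equation}
(Z_a,Z_b)E=(1+\delta_{ab})\,\frac{\partial E}{\partial A_{ab}}\,.
\end{equation}
Suppose that the insertion does not depend on $A_{ab}$. This holds for all $a,b$ if $\gamma=1$, and for $a,b\in\{1,2\}$ if $\gamma=\gamma_1,\gamma_2$. We can then integrate over $A_{ab}$ in eq.~\eqref{eq:Aform}. For $\alpha$ in the interior of the simplices, all $(W_a,W_b)$ are positive, so $p(Z)E$ vanishes exponentially as $\det A\to0$. It also vanishes as $A_{aa}\to\infty$. Only the face $A_{ab}=0$ with $a\neq b$ can contribute, and
\begin{equation}
\begin{aligned}
\langle\gamma\,(Z_a,Z_a)\,p\rangle&=0\,,\\
\langle\gamma\,(Z_1,Z_2)\,p\rangle&=\int_0^\infty\! dt_1dt_2\;\gamma\,\cP_{(t_1,t_2,0)}[p]\,.
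\end{aligned}
\end{equation}
For $\gamma=1$, the other faces give ladders in the same way. The face integrals converge absolutely by eq.~\eqref{eq:bound} and $\gamma_a\leq1/\tau_a$.

\textbf{Rule (iii).} We have
\begin{equation}
\sum_b(K^{-1})_{3b}(N,Z_b)\,e^{-q_t}=(N,W_3)\,e^{-q_t}\,.
\end{equation}
If $p$ does not depend on $Z_3$, it commutes with $(N,W_3)$, which vanishes for $N\in V_3$ and $W_3\in U_3$. In that case,
\begin{equation}\label{eq:rule3}
\langle(N,Z_3)p\rangle=\langle\gamma_1(N,Z_1)p\rangle+\langle\gamma_2(N,Z_2)p\rangle\,.
\end{equation}

Let $\mathcal I$ be the ideal generated by the contact terms and all $(Z_a,Z_b)$. Let $\mathcal I'$ be the ideal generated by the contact terms and the $(Z_a,Z_b)$ with $a,b\in\{1,2\}$. By rules (i) and (ii), $\langle p\rangle$ with $p\in\mathcal I$ and $\langle\gamma_ap\rangle$ with $p\in\mathcal I'$ are of the desired form. We write $\simeq$ for equality modulo integrals of the desired form, and must show that $\langle p\rangle\simeq0$ for all $p$ of degree $(2,1,1)$.

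Put $e=e_1^+$, $z=(e_1^-,Z_1)$ and $\bar z=(e,Z_1)$. Since $z\bar z\in\mathcal I'$, it suffices to treat numerators containing $z^2$. Those containing $\bar z^2$ follow by exchanging $e_1^+$ and $e_1^-$. Modulo contact terms, $(Z_1,Z_a)\equiv z\,(e,Z_a)+\bar z\,(e_1^-,Z_a)$. Hence
\begin{equation}\label{eq:ze}
z^2(e,Z_2)\in\mathcal I'\,,\qquad z^2(e,Z_3)\in\mathcal I\,.
\end{equation}
For $a=2,3$, the plane $V_a\cap e^\perp$ is generically non-degenerate. Choose a null basis $h_a^\pm$ of it with $(h_a^+,h_a^-)=1$, and define
\begin{equation}
\zeta_a^\pm=(h_a^\mp,Z_a)\,,\qquad M_{\mu\nu}=(h_2^\mu,h_3^\nu)\,.
\end{equation}
Generically, all four $M_{\mu\nu}$ are non-zero. Modulo contact terms and multiples of $(e,Z_a)$, we have $Z_a\equiv\zeta_a^+h_a^++\zeta_a^-h_a^-$. By eq.~\eqref{eq:ze}, only the four numerators
\begin{equation}
n_{\mu\nu}=M_{\mu\nu}\,z^2\zeta_2^\mu\zeta_3^\nu
\end{equation}
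remain. Expanding $z^2(Z_2,Z_2)$ and $z^2(Z_2,Z_3)$ in the same way gives
\begin{equation}\label{eq:sumn}
z^2\zeta_2^+\zeta_2^-\in\mathcal I'\,,\qquad\sum_{\mu,\nu}n_{\mu\nu}\in\mathcal I\,.
\end{equation}

Now apply eq.~\eqref{eq:rule3} to $n_{\mu\nu}$ with $N=h_3^{-\nu}$. Since $(N,e)=0$, the form $(N,Z_1)$ is a multiple of $\bar z$ modulo contact terms, so the $\gamma_1$ term lies in $\mathcal I'$. In the $\gamma_2$ term, $(N,Z_2)\equiv\sum_{\mu'}M_{\mu',-\nu}\,\zeta_2^{\mu'}$ modulo contact terms and $(e,Z_2)$. Using eqs.~\eqref{eq:ze} and \eqref{eq:sumn}, we find
\begin{equation}
\langle n_{\mu\nu}\rangle\simeq M_{\mu+}M_{\mu-}\,\big\langle\gamma_2\,z^2(\zeta_2^\mu)^2\big\rangle\,.
\end{equation}
The right-hand side does not depend on $\nu$, so $\langle n_{\mu+}\rangle\simeq\langle n_{\mu-}\rangle$. Exchanging loops 2 and 3 gives $\langle n_{+\nu}\rangle\simeq\langle n_{-\nu}\rangle$. All four integrals are thus equivalent, and by eq.~\eqref{eq:sumn} their sum is $\simeq0$. Therefore $\langle n_{\mu\nu}\rangle\simeq0$, as required.

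\section{An exact check}

In this final appendix, we test the kernel and normalisation of eq.~\eqref{eq:wheel3} on the scalar wheel with all $X_i=[1:1:0]$. In this case the wheel is the trace of the third power of the conformal propagator on $S^4$. Its eigenvalues are $1/((l+1)(l+2))$, with multiplicities $(l+1)(l+2)(2l+3)/6$. Thus
\begin{equation}
\cW=\frac16\sum_{l\geq0}\Big(\frac1{(l+1)^2}-\frac1{(l+2)^2}\Big)=\frac16\,.
\end{equation}
On the other hand, eq.~\eqref{eq:wheel3} reads
\begin{equation}
\cW=2\int\frac{d^3t}{\kappa}\,d^3w\;w_1w_2w_3\,e^{-(\sum_aw_a)^2-\sum_at_aw_a^2}\,.
\end{equation}
Insert $1/\kappa=\int_0^\infty ds\,e^{-s}\prod_at_a^{-1}e^{-s/t_a}$, set $v_a=2w_a\sqrt s$, and integrate over $t$ and $s$. With $v=v_1+v_2+v_3$, this gives
\begin{equation}
\begin{aligned}
\cW&=2\int d^3v\;\frac{K_2(v)}{v^2}\prod_av_aK_0(v_a)\\
&=\frac23\int_0^\infty d\theta\;\frac{(\theta\coth\theta-1)^3}{\sinh^2\theta}\,,
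\end{aligned}
\end{equation}
where we used $K_2(v)/v^2=\frac13\int_0^\infty d\theta\,\sinh^4\!\theta\;e^{-v\cosh\theta}$. With $c=\coth\theta$, the last integrand has the primitive
\begin{equation}
\tfrac14\Big[c-\theta(c^2-1)\big(3-3\theta c+\theta^2(c^2+1)\big)\Big]\,,
\end{equation}
which runs from $0$ to $1/4$. We again obtain $\cW=1/6$.

\end{document}
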